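\documentclass[a4paper,aps,pra,onecolumn]{revtex4}
\usepackage{amssymb,amsfonts,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\gr}{\mathop{\mathrm{gr}}\nolimits}
\newcommand{\diag}{\mathop{\mathrm{diag}}\nolimits}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Finding the smallest cluster state for universal multimode Gaussian computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We ask how many nodes a fixed continuous-variable cluster state needs to implement every $m$-mode Gaussian unitary when only the homodyne phases can be changed. With the inputs attached by symmetric beam splitters, we prove that the minimum is exactly $2m^2+m$ for all $m\geqslant65$. With a fixed passive interferometer as the coupling, the same holds for all $m\geqslant4$. For every $m$ we also give an explicit unweighted universal cluster with $2m^2+2m$ nodes.
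\end{abstract}
\maketitle

\section{Introduction}
In one-way quantum computation with continuous variables, the entangled resource is prepared before the task is known, and the task is selected by local measurements \cite{Menicucci}. For Gaussian operations these are homodyne measurements. Once the photocurrents have been compensated by displacements, a computation on $m$ input modes takes the form
\begin{align}\label{1}
\begin{pmatrix}\hat{\vec X}_{out}\\ \hat{\vec Y}_{out}\end{pmatrix}
=U\begin{pmatrix}\hat{\vec x}_{in}\\ \hat{\vec y}_{in}\end{pmatrix}+E\hat{\vec N},
\end{align}
where $U\in\Sp(2m,\R)$, and the cluster nullifiers $\hat{\vec N}$ vanish at infinite squeezing. We call a cluster \emph{universal} if every $U$ is obtained exactly for some choice of the local oscillator phases. Each node costs a squeezed oscillator, so one would like to know the size of the smallest universal cluster.

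For one mode the answer is known. Ukai \emph{et al.} \cite{Ukai} showed that four elementary teleportation steps are necessary and sufficient. Korolev, Golubeva and Golubev \cite{Korolev} classified the schemes with beam splitter coupling, rejected three-node clusters, and listed five universal unweighted clusters with four nodes. They compared the errors in \cite{Korolev2}.

For several modes, the constructions we know of concatenate elementary gates. The cluster of \cite{Ukai} has $O(m^2)$ nodes, and its authors leave the optimal size open. Yoshikawa \emph{et al.} \cite{Yoshikawa} use two triangular networks of four-mode macronodes, which amounts to about $4m^2$ modes. From below, parameter counting \cite{Ukai,Ferrini} points to
\begin{align}
d_m=\dim\Sp(2m,\R)=2m^2+m .
\end{align}
Economical factorizations of symplectic matrices are also known, with $2m^2+3m$ parameters in triangular factors \cite{Jin} and with $d_m$ parameters in a mesh of tunable gates \cite{Zhong}. Those parameters are not homodyne phases on a fixed state. Already for $m=1$, three phases miss some gates, although $d_1=3$.

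In this work we show that this excess over $d_m$ disappears when there are enough modes. Let $n_{\min}(m)$ be the least number of nodes of a universal weighted cluster in the scheme of \cite{Korolev} in which the inputs are mixed with measured nodes. Our main result is
\begin{align}\label{main}
n_{\min}(m)=2m^2+m\qquad\text{for all } m\geqslant65 .
\end{align}
On the way to it we obtain two further results. First, an explicit unweighted graph gives
\begin{align}\label{all}
2m^2+m\leqslant n_{\min}(m)\leqslant 2m^2+2m\qquad\text{for all } m\geqslant1 .
\end{align}
Second, if the beam splitters may be replaced by a fixed passive interferometer, the minimum equals $2m^2+m$ for all $m\geqslant4$.

The new ingredient is a group of $r$ measured nodes that supplies $r$ continuous parameters and, in addition, a discrete switch. The coarse values of the phases set the switch, and small deviations from these values carry the parameters. Switches let us reach the exceptional gates without spending a node on them.

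\section{Classification of cluster states by the number of nodes}\label{class}
We write $z=(x,y)$ for a point of phase space and put $\omega(z,z')=x\cdot y'-y\cdot x'$. The space of real symmetric $k\times k$ matrices is $\Sym_k$, and $\gr G=\{(x,Gx)\}$. The nullifiers of a cluster with adjacency matrix $A$ vanish on the Lagrangian subspace $\gr A$. The quadrature measured by a homodyne detector vanishes on a line in the phase plane of its mode, and the choice of phase is the choice of this line.

A linear form that vanishes whenever all nullifiers and photocurrents vanish is a linear combination of them. Hence Eq.~(\ref{1}) holds exactly when, at zero nullifiers and photocurrents, the allowed pairs $(z_{in},z_{out})$ form the graph of $U$.

By a \emph{network} with $l$ detectors and $k$ ports we mean a Lagrangian subspace $\Lambda\subset\R^{2l}\oplus\R^{2k}$. A setting $\theta$ of the detectors is a list of lines $\ell_1,\dots,\ell_l$. It leaves on the ports the subspace
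\begin{align}
L(\theta)=\{z\in\R^{2k}:\ (w,z)\in\Lambda\ \text{for some } w\in\ell_1\oplus\dots\oplus\ell_l\},
\end{align}
which we call the \emph{port space}. It is Lagrangian by the standard fact that a composition of linear Lagrangian relations is Lagrangian \cite{Weinstein}.

In the scheme of \cite{Korolev}, a cluster with $n=2m+l$ nodes is a network with $k=2m$ ports. The first $m$ ports, with quadratures $z_1$, are mixed with the inputs. The other $m$, with quadratures $z_2$, are the outputs. \emph{Below, $k$ stands for $2m$ whenever an $m$-mode computation is discussed.} The two detectors behind the $i$th beam splitter impose
\[
z_{in}^{(i)}+z_1^{(i)}\in\ell_i^+,\qquad z_{in}^{(i)}-z_1^{(i)}\in\ell_i^- .
\]
If $\ell_i^+=\ell_i^-$, an input quadrature is measured and no unitary results. Otherwise these conditions say that $z_1=\rho z_{in}$, where $\rho=\bigoplus_i\rho_i$ and $\rho_i=\pm1$ on $\ell_i^\pm$. We call such a $\rho$ a \emph{local reflection}. It reverses the sign of $\omega$. Thus $U$ is implemented if and only if, for some $\theta$ and some local reflection $\rho$,
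\begin{align}\label{crit}
L(\theta)=L_{\rho,U}\equiv\{(\rho z,Uz):z\in\R^{2m}\}.
\end{align}

Fixed single-mode symplectic maps on the nodes do not affect universality. On a measured node such a map relabels the lines. Maps $S_1$ and $S_2$ on the two groups of ports replace $(\rho,U)$ by $(S_1\rho S_1^{-1},S_2US_1^{-1})$. Such maps bring any Lagrangian subspace to the form $\gr A$ with $A_{ii}=0$ (Appendix~\ref{charts}). We may therefore construct an arbitrary network with $l$ detectors and $2m$ ports, and regard it as a weighted cluster with $2m+l$ nodes.

We now recall the counting bound. For any fixed Gaussian coupling, a cluster with $n$ nodes comes with $n$ detectors. The map from their settings to $U$ is semialgebraic on a subset of $(\R P^1)^n$, and a semialgebraic map does not increase dimension \cite{BCR}. So for $n<d_m$ the implemented gates form a set of measure zero. This is the lower bound in Eqs.~(\ref{main}) and (\ref{all}).

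For $m=1$ the bound is not attained, whatever the weights. If $n=3$, then $\Lambda\subset\R^2\oplus\R^4$ has dimension three and contains a nonzero vector $(0,v)$. Thus $v=(v_1,v_2)$ lies in every port space, and Eq.~(\ref{crit}) requires $v_1,v_2\ne0$ and $\rho v_1=U^{-1}v_2$. This fails for a gate with $U^{-1}v_2=2v_1$.

It remains to examine clusters with $n\geqslant d_m$. We consider three cases: 1)~an unweighted graph with $n=d_m+m$; 2)~interferometer coupling with $n=d_m$; 3)~beam splitter coupling with $n=d_m$.

\section{Case of an unweighted cluster ($n=2m^2+2m$)}\label{unw}
Label the ports mixed with the inputs by $1,\dots,m$ and the outputs by $1',\dots,m'$. Let $\mathcal S_i$ consist of the two sets $\{i'\}$ and $\{i,i'\}$. Take all members of the families $\mathcal S_i$, and all unions of a member of $\mathcal S_i$ with a member of $\mathcal S_j$, $i<j$. For each of these $2m+2m(m-1)=2m^2$ sets, add a node joined with weight one to the ports in the set. There are no other edges. For $m=1$ this graph is a four-node chain.

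Let $b\in\{0,1\}^{k}$ be the indicator vector of one of the sets, and let $(x,y)$ be the port quadratures. The nullifiers give $y_b=b\cdot x$ and $y=\sum_b b\,x_b$. If we measure $x_b-\tau_by_b$ on each added node, the port space is
\begin{align}\label{par}
L(\theta)=\gr\Big(\sum_b\tau_b\,bb^T\Big),\qquad \tau_b\in\R .
\end{align}
The indicator vectors $f_1,\dots,f_k$ of the members of the $\mathcal S_i$ form a basis of $\R^k$. Hence the matrices $f_af_a^T$ and $(f_a+f_c)(f_a+f_c)^T$, $a<c$, form a basis of $\Sym_k$, and our $2m^2$ matrices $bb^T$ are independent. All of them satisfy the $m$ conditions
\begin{align}\label{W}
G_{ii}=G_{ii'},\qquad i=1,\dots,m .
\end{align}
Since $\dim\Sym_k=2m^2+m$, Eq.~(\ref{par}) gives $\gr G$ for every symmetric $G$ that obeys Eq.~(\ref{W}).

\subsection{Transformations available on this cluster}
Let $U=\left(\begin{smallmatrix}P&Q\\P'&Q'\end{smallmatrix}\right)$ be any symplectic matrix. For $S=\diag(s_i)$ and $\Delta=\diag(\delta_i)$ with $\delta_i\ne0$, the formulas
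\begin{align}
x_1=\Delta^{-1}(y_{in}-Sx_{in}),\qquad y_1=Sx_1+\Delta x_{in}
\end{align}
define the local reflection whose lines are $y=(s_i\pm\delta_i)x$. Put $M=P+QS$, so that $x_2=Mx_{in}+Q\Delta x_1$. If $M$ is invertible, we can eliminate $x_{in}$ and find
\begin{align}\label{G}
L_{\rho,U}=\gr G,\qquad
G=\begin{pmatrix}S-\Delta R\Delta&\Delta M^{-1}\\ (M^{-1})^T\Delta&(P'+Q'S)M^{-1}\end{pmatrix},\qquad R=M^{-1}Q .
\end{align}
Here the lower left block follows from the symmetry of $G$. Equation~(\ref{W}) becomes
\begin{align}\label{quad}
R_{ii}\delta_i^2+(M^{-1})_{ii}\,\delta_i-s_i=0 .
\end{align}

Start with $S=sI$. The matrix $QP^T=PQ^T$ is symmetric and annihilates $\ker Q^T$. So for large $s>0$ the matrix $QM^T=QP^T+sQQ^T$ is positive semidefinite, with kernel $\ker Q^T$. If $M^Tw=0$, it follows that $Q^Tw=0$ and then $P^Tw=0$, which forces $w=0$. Thus $M$ is invertible, and $R$ is positive semidefinite because $MRM^T=QM^T$.

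If $R_{ii}>0$, Eq.~(\ref{quad}) with $s_i=s>0$ has a real nonzero root $\delta_i$. If $R_{ii}=0$, the $i$th column of $R$ vanishes, and so does that of $Q$. Then $M$ and $R$ do not depend on $s_i$, and we reset $s_i=(M^{-1})_{ii}$ and take $\delta_i=1$. All $m$ equations now hold. Expanding $G$ in the matrices $bb^T$ gives the remaining phases.

Thus \emph{this unweighted cluster with $2m^2+2m$ nodes is universal for every $m$}, which completes the proof of Eq.~(\ref{all}).

\section{Case of interferometer coupling ($n=2m^2+m$)}\label{int}
A linear family such as (\ref{par}) contains only subspaces of the form $\gr G$. To reach the others we must be able to change the coordinates on the ports. For this we use the transvections
\begin{align}
T_u(s)z=z+s\,\omega(z,u)\,u ,
\end{align}
which are symplectic. The product of the transvections along $u=(e_i,0)$, with parameters $\tau_i$, is
\begin{align}
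C(\tau):(x,y)\mapsto(x-\diag(\tau)y,\;y).
\end{align}
We need two constructions. In both, convergence as $\eps\to0$ is uniform on compact sets of the continuous parameters, and for small $\eps$ the port space depends continuously on the parameters in such a set.

\emph{Switch} (Appendix~\ref{switch}). Let $\kappa\geqslant2$, $r=\kappa(\kappa+1)/2$ and $J,t\geqslant1$, with
\begin{align}\label{budget}
J+t\leqslant r-2\kappa+2 .
\end{align}
For each $\eps>0$ there is a network with $r$ detectors and $\kappa+t$ ports that has settings $\theta_\eps(Y,s)$, indexed by $Y\in\Sym_\kappa$ and $s\in\{0,\dots,J-1\}$, for which
\begin{align}\label{sw}
L(\theta_\eps(Y,s))\to\gr(Y\oplus sI_t).
\end{align}
Note that $Y$ alone has as many entries as there are detectors. We call the first $\kappa$ ports \emph{matrix ports} and the last $t$ \emph{control ports}. We also use \emph{plain elements}, with one detector and one matrix port joined by an edge. By Eq.~(\ref{par}), a plain element gives $\gr Y$ for any number $Y$.

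\emph{Connection} (Appendix~\ref{conn}). Take a collection of switches and plain elements, and let $\hat Y$ be the direct sum of their matrices $Y$. Let $s_a$ be the value of $s$ on the $a$th of the $b$ control ports. Fix a matrix $B$ with $k$ rows and one column per matrix port, and fix $u_1,\dots,u_b\in\R^{2k}$. Then there are networks $\Lambda_\eps$ with $k$ ports \emph{and no additional detectors} whose port spaces converge to
\begin{align}\label{con}
T_{u_b}(s_b)\cdots T_{u_1}(s_1)\,\gr(B\hat YB^T).
\end{align}

\subsection{Transformations available with this coupling}
Take a single switch with $\kappa=t=k$ and $J=k+1$. It has $d_m$ detectors. Equation~(\ref{budget}) reads $k^2-7k+2\geqslant0$, which holds for $m\geqslant4$. With $B=I_k$ and $u_a=(e_a,0)$, the limits (\ref{con}) are $C_s\gr Y$, where $C_s=C(s,\dots,s)$ and $s=0,\dots,k$. Every Lagrangian subspace has this form (Appendix~\ref{charts}).

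Let us show that for all small $\eps$ every Lagrangian subspace is \emph{exactly} a port space of $\Lambda_\eps$. Otherwise there are $\eps_j\to0$ and subspaces $L_j$ missed by $\Lambda_{\eps_j}$. The set of Lagrangian subspaces is compact, so we may assume that $L_j=C_s\gr Y_j$ with $s$ fixed and $Y_j\to Y_0$. For $\|Y-Y_0\|\leqslant1$ and large $j$, the network has port spaces $C_s\gr(Y+E_j(Y))$, where $E_j$ is continuous and tends to zero uniformly. The map $Y\mapsto Y_j-E_j(Y)$ then sends this ball into itself. At a fixed point, which exists by Brouwer's theorem, the port space is $L_j$. This is a contradiction.

Fix such a network $\Lambda$. We have to realize it with $d_m$ cluster nodes. Write its vectors as $(w,z_1,z_2)$, and put
\[
K=\{(w,z_2):(w,0,z_2)\in\Lambda\}.
\]
Some port space is of the form $L_{\rho,U}$, so $z_1$ takes all values on $\Lambda$. Hence $K$ is an isotropic subspace of dimension $d_m$ in the phase space of $d_m+m$ modes. The rule $\varphi(z_1)=(w,z_2)\bmod K$ defines a bijection $\varphi:\R^{2m}\to K^\omega/K$ that reverses $\omega$, where $K^\omega$ is the $\omega$-orthogonal complement of $K$.

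Now take $m$ inputs and any cluster $\gr A$ with $d_m$ nodes. An orthonormal basis of an isotropic subspace is also orthonormal for the Hermitian product of the amplitudes $x+iy$. So there is a passive interferometer $\Gamma$ that maps $0\oplus\gr A$ onto $K$. It induces a symplectic bijection $\psi(z_{in})=\Gamma(z_{in},0)\bmod K$ onto $K^\omega/K$. If we measure the modes $w$ behind $\Gamma$, the allowed pairs are those with $(\varphi^{-1}\psi z_{in},z_{out})\in L(\theta)$. For every $U$ the subspace $\{(\varphi^{-1}\psi z,Uz)\}$ is Lagrangian, so it is a port space, and the corresponding setting implements $U$.

Together with the counting bound, this shows that \emph{with a fixed passive interferometer, $2m^2+m$ nodes are necessary and sufficient for every $m\geqslant4$}.

\section{Case of beam splitter coupling ($n=2m^2+m$)}\label{bs}
We return to the scheme of \cite{Korolev}. Here $2m$ of the $d_m$ phases can only produce the reflection $\rho$. The network is left with $l=k(k-1)/2=\dim\Sym_{k-1}$ detectors. This is the dimension of the family of Lagrangian subspaces that contain a given vector, which suggests using $\rho$ to put a prescribed vector into $L_{\rho,U}$.

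Let $v=(v_1,v_2)\in\R^{2k}$ and $w=U^{-1}v_2$. We regard the components $v_1^{(i)}$ and $w^{(i)}$ in mode $i$ as vectors of $\R^{2m}$, and define
\begin{align}\label{poly}
\chi_U(v)=\prod_{i=1}^m\omega\big(v_1^{(i)},w^{(i)}\big),\qquad
\Pi_U(v)=\bigwedge_{i=1}^m(z_i^+,Uz_i^+)\wedge(-z_i^-,Uz_i^-),
\end{align}
where $z_i^\pm=w^{(i)}\pm v_1^{(i)}$. If $\chi_U(v)\neq0$, the local reflection with lines $\R z_i^\pm$ exchanges $v_1$ and $w$. We denote the corresponding $L_{\rho,U}$ by $L_U(v)$. It contains $v$, and $\Pi_U(v)\ne0$ is its Pl\"ucker vector. For every $U$, both $\chi_U$ and $\Pi_U$ are nonzero homogeneous polynomials of degree $k$ in $v$. By Eq.~(\ref{crit}), $U$ is implemented as soon as one of the spaces $L_U(v)$ is a port space.

\subsection{Almost all transformations}
For each pair of ports, add a node joined to one of them with weight $+1$ and to the other with weight $-1$. This graph has $k+k(k-1)/2=d_m$ nodes. By Eq.~(\ref{par}), its port spaces include every $\gr G$ with $G\mathbf 1=0$, where $\mathbf 1=(1,\dots,1)^T$. These are all the subspaces $\gr G$ that contain the vector $v$ with $x=\mathbf1$, $y=0$.

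Hence $U$ is implemented if $\chi_U(v)\ne0$ and the minor of $\Pi_U(v)$ on the $x$ coordinates is nonzero. Both conditions are polynomial in $U$. Both hold for the gate defined by $L_{\rho,U}=\gr\left(\begin{smallmatrix}I&-I\\-I&I\end{smallmatrix}\right)$, where $\rho$ exchanges $x$ and $y$ in each mode. Since $\Sp(2m,\R)$ is connected, for every $m$ this cluster implements all gates outside a closed set of measure zero.

\subsection{All transformations}
To remove the exceptional set, we let switches choose the vector $v$ and the coordinates around it. Let $m\geqslant65$ and $e=(e_1,0)\in\R^{2k}$. Appendix~\ref{test} provides vectors $u_1,\dots,u_{3k-1}$ with the following property. Put
\begin{align}\label{Ssigma}
S_\sigma=T_{u_{3k-1}}(\sigma_{3k-1})\cdots T_{u_1}(\sigma_1),\qquad\sigma\in\{0,1,2\}^{3k-1}.
\end{align}
Then \emph{no nonzero polynomial of degree at most $2k$ on $\R^{2k}$ vanishes at all the points $S_\sigma e$}.

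We use $b=4k-2=8m-2$ switches with $\kappa=4$, $J=3$, $t=1$. They satisfy Eq.~(\ref{budget}) and have ten detectors each. Of these switches, $k-1$ generate $C(0,\tau)$ with $\tau\in\{0,1\}^{k-1}$, and the other $3k-1$ generate $S_\sigma$.

Next we choose $B$. Let $h=\lfloor(m-1)/2\rfloor\geqslant32$. Then $4h\leqslant k-1$, so we can embed $\R^4\otimes\R^h$ in $\R^{k-1}$. Let $\gamma$ run over the $h(h+1)/2$ vectors $e_a$ and $e_a+e_c$, $a<c$, of $\R^h$. The matrices $\gamma\gamma^T$ are independent, so the subspaces $\Sym_4\otimes\gamma\gamma^T$ of $\Sym_{k-1}$ form a direct sum. There are enough of them to give one to each switch, because
\begin{align}
8m-2\leqslant16h+14\leqslant h(h+1)/2\qquad\text{for }h\geqslant32 .
\end{align}
Matrices of rank one span $\Sym_{k-1}$. So $l-10b$ matrices $\beta\beta^T$ complete the $b$ chosen subspaces to a direct decomposition of $\Sym_{k-1}$. We give each of these to a plain element. Let $B$ have the columns $I_4\otimes\gamma$ for the switches and $\beta$ for the plain elements, with a zero row added on top. Then $\hat Y\mapsto B\hat YB^T$ is a linear bijection onto $0\oplus\Sym_{k-1}$.

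We have obtained networks $\Lambda_\eps$ with exactly $l$ detectors, that is, clusters with $l+k=d_m$ nodes. Their port spaces converge to
\begin{align}\label{sheets}
S_\sigma C(0,\tau)\gr(0\oplus Y),\qquad Y\in\Sym_{k-1}.
\end{align}

Let us prove that these clusters are universal for all small $\eps$. Suppose that $\eps_j\to0$ and that $\Lambda_{\eps_j}$ misses a gate $U_j$. The gates $U_j$ may be unbounded, so we take limits of the polynomials (\ref{poly}) instead. Divide $\chi_{U_j}$ and $\Pi_{U_j}$ by the norms of their coefficient vectors. Along a subsequence, the results converge to nonzero polynomials $\chi$ and $\Pi$ of degree $k$. The product of $\chi$ and a nonzero component of $\Pi$ has degree $2k$. So there is a $\sigma$ such that both $\chi$ and $\Pi$ are nonzero at $v_0=S_\sigma e$.

They remain nonzero on a small closed ball around $v_0$. For large $j$ the space $L_{U_j}(v)$ is therefore defined and continuous on the whole ball. It converges there uniformly to the subspace $L_\infty(v)$ with Pl\"ucker vector $\Pi(v)$. Being a limit, $L_\infty(v)$ is Lagrangian and contains $v$.

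In particular, $S_\sigma^{-1}L_\infty(v_0)$ contains $e$. So it is the sum of $\R e$ and a Lagrangian subspace on the ports $2,\dots,k$. By Appendix~\ref{charts} there are $\tau\in\{0,1\}^{k-1}$ and $Y_0\in\Sym_{k-1}$ such that
\begin{align}
L_\infty(v_0)=S\gr(0\oplus Y_0),\qquad S=S_\sigma C(0,\tau),\qquad Se=v_0 .
\end{align}
For $c\in\R^k$, let $v(c)$ be the image under $S$ of the point $x=e_1$, $y=c$. Let a prime denote the lower right $(k-1)\times(k-1)$ block of a matrix. By continuity and uniform convergence, there is a $\delta\in(0,1]$ such that for $|c|\leqslant\delta$ and all large $j$
\begin{align}\label{target}
L_{U_j}(v(c))=S\gr H_j(c),\qquad \|H_j'(c)-Y_0\|\leqslant1,\qquad H_j(c)e_1=c .
\end{align}
Here $H_j$ is continuous and $\|\cdot\|$ is the operator norm. The last equality expresses the fact that $L_{U_j}(v(c))$ contains $v(c)$.

On the other hand, by Eq.~(\ref{sheets}), for $\|Y-Y_0\|\leqslant2$ and all large $j$ the network $\Lambda_{\eps_j}$ has the port spaces
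\begin{align}\label{avail}
S\gr\big[(0\oplus Y)+E_j(Y)\big],\qquad\|E_j(Y)\|\leqslant\delta,
\end{align}
with continuous $E_j$. The continuous map
\begin{align}
(c,Y)\mapsto\big(E_j(Y)e_1,\;H_j'(c)-E_j'(Y)\big)
\end{align}
sends the product of the balls $|c|\leqslant\delta$ and $\|Y-Y_0\|\leqslant2$ into itself, so it has a fixed point. At that point the symmetric matrices in Eqs.~(\ref{target}) and (\ref{avail}) have the same first column and the same lower right block. They are therefore equal. Hence $L_{U_j}(v(c))$ is a port space and $U_j$ is implemented, contrary to our assumption.

Thus \emph{for $m\geqslant65$ and any sufficiently small fixed $\eps$, the cluster $\Lambda_\eps$ with $2m^2+m$ nodes implements every Gaussian unitary exactly}. This proves Eq.~(\ref{main}).

\section{Conclusion}
We have determined the size of the smallest universal cluster in the beam splitter scheme for all but finitely many $m$. It equals the dimension of the symplectic group, about half the number of modes used in the layout of \cite{Yoshikawa}. With interferometer coupling this size is attained from four modes on. The extra node required for one mode is therefore not a general feature of homodyne computation.

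For $2\leqslant m\leqslant64$ the beam splitter minimum is known only within the range (\ref{all}), and we have not optimized the threshold $65$. For interferometer coupling we have not settled $m=2$ and $m=3$. All our statements concern the matrix $U$ in Eq.~(\ref{1}). The minimal clusters contain a small parameter $\eps$, for which we give no numerical value, and we do not claim that they minimize the finite squeezing error. The graph of Sec.~\ref{unw} has only $m$ more nodes, unit weights and explicit phases, and is the natural starting point for an error analysis along the lines of \cite{Korolev2}.

\appendix
\section{Coordinates on Lagrangian subspaces}\label{charts}
The following facts are standard; the second is Arnold's lemma on coordinate planes \cite{Arnold} in another basis. Let a Lagrangian subspace $L\subset\R^{2k}$ be spanned by the columns of $\left(\begin{smallmatrix}X\\Z\end{smallmatrix}\right)$, where $k$ is arbitrary. Since $X^TZ=Z^TX$, we have $(X+iZ)^\dagger(X+iZ)=X^TX+Z^TZ>0$. So the polynomial
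\[
p(\tau)=\det(X+\diag(\tau)Z)
\]
is nonzero at $\tau=(i,\dots,i)$. For real $\tau$, the condition $p(\tau)\ne0$ means that $L=C(\tau)\gr G$ for some $G\in\Sym_k$.

The polynomial $p(s,\dots,s)$ has degree at most $k$, so it is nonzero for some $s\in\{0,\dots,k\}$. The polynomial $p(\tau)$ is affine in each variable, so it is nonzero for some $\tau\in\{0,1\}^k$. Finally, $C(\tau)^{-1}$ and the shears $y_i\mapsto y_i-G_{ii}x_i$ act on single modes. They turn $L$ into $\gr A$ with $A_{ii}=0$.

\section{Construction of the switch}\label{switch}
Label the coordinates of $\R^r$ by the indices $a\leqslant\kappa$ and the pairs $a<c\leqslant\kappa$. Define an embedding $\iota:\R^\kappa\to\R^r$ and a diagonal form $D$ by
\begin{align}
(\iota\xi)_a=\xi_a,\qquad(\iota\xi)_{ac}=\xi_a-\xi_c,\qquad D(x,x)=\sum_{a<c}x_{ac}^2-\kappa\sum_ax_a^2 .
\end{align}
Then $D(\iota\xi,\iota\xi)=-(\sum_a\xi_a)^2$. The subspace $N_0=\iota\{\sum_a\xi_a=0\}$ has dimension $\kappa-1$ and is $D$-orthogonal to the whole range of $\iota$. Write its $D$-orthogonal complement as $N_0\oplus F$. The form $D$ has exactly $\kappa$ negative squares. So it is nondegenerate on $F$ with exactly one negative square, and $\dim F=r-2\kappa+2$.

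Fix a linear bijection $\nu:\R^{\kappa-1}\to N_0$. Call $g\in F$ \emph{good} if every quadratic form in $\xi\in\R^\kappa$ is obtained by substituting $x=\nu(\xi_1,\dots,\xi_{\kappa-1})+\xi_\kappa g$ into a diagonal form on $\R^r$. This is the nonvanishing of an $r\times r$ determinant, which is a homogeneous polynomial in $g$. The polynomial is not zero. Indeed, the range of $\iota$ equals $N_0\oplus\R g$ for some $g\in F$, and the squares $\xi_a^2$, $(\xi_a-\xi_c)^2$ form a basis of quadratic forms.

Take a $D$-orthonormal basis of $F$ and move it by the connected Lorentz group of $F$. The cone over the orbit of each basis vector has interior points. So the determinant at that vector is a nonzero analytic function on the group, and a product of such functions is nonzero. Hence there is a $D$-orthonormal basis consisting of good vectors. By Eq.~(\ref{budget}), we can select from it distinct vectors $g_0,\dots,g_{J-1},f_1,\dots,f_t$ with $D(f_c,f_c)=1$. Put $\lambda_i=D(g_i,g_i)=\pm1$.

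Let $\mathcal Z\subset\R^r$ be the space of vectors $x=\nu(a)+\sum_i\alpha_ig_i+\sum_cq_cf_c$ with $a\in\R^{\kappa-1}$. On it define a linear map and a symmetric form,
\begin{align}
\pi x=(\xi,q),\qquad\xi=\eps\Big(a,\sum_i\alpha_i\Big),\qquad\Phi(x,x)=\sum_{i=0}^{J-1}i\,\lambda_i\alpha_i^2 .
\end{align}
The network consists of all vectors with detector quadratures $(x,y)$ and port quadratures $(\pi x,\eta)$ such that $x\in\mathcal Z$ and
\begin{align}\label{net}
y\cdot x'+\eta\cdot\pi x'+\Phi(x,x')=0\qquad\text{for all }x'\in\mathcal Z .
\end{align}
This subspace has dimension $r+\kappa+t$, and it is isotropic because $\Phi$ is symmetric. So it is Lagrangian. It does not depend on $Y$ or $s$.

Given $Y$ and $s$, the vector $g_s$ is good. So there is a unique diagonal matrix $\Delta$, linear in $Y$, whose form takes the value $\xi^TY\xi$ at $\nu(\xi_1,\dots,\xi_{\kappa-1})+\xi_\kappa g_s$. We set the detectors to the lines $y=-Tx$, where $T=sD+\eps^2\Delta$ is diagonal. Equation~(\ref{net}) becomes $\eta\cdot\pi x'=(T-\Phi)(x,x')$.

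Use $\xi$, $q$ and the $\alpha_i$ with $i\neq s$ as coordinates on $\mathcal Z$. In these coordinates
\begin{align}
\eps x&=\nu(\xi_1,\dots,\xi_{\kappa-1})+\xi_\kappa g_s+\eps\Big[\sum_{i\ne s}\alpha_i(g_i-g_s)+\sum_cq_cf_c\Big],\\
(T-\Phi)(x,x)&=s|q|^2+\sum_{i\ne s}(s-i)\lambda_i\alpha_i^2+\Delta(\eps x,\eps x).
\end{align}
The matrix of the last form is therefore $Y\oplus sI_t\oplus\diag\big((s-i)\lambda_i\big)_{i\ne s}+O(\eps)$, uniformly for bounded $Y$. Its third block is invertible for small $\eps$. The equations with $\pi x'=0$ then determine the $\alpha_i$. The remaining equations say that the port space is the graph of the Schur complement of this block. That complement is continuous in $Y$ and equals $(Y\oplus sI_t)+O(\eps)$, which proves Eq.~(\ref{sw}).

\section{Connection of the elements}\label{conn}
Let $(\xi,\eta)$ be the quadratures of all matrix ports and $(q_a,p_a)$ those of the control ports. We relate them to a vector $z_b\in\R^{2k}$ by
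\begin{align}\label{wire}
\xi=B^Tx,\qquad z_0=(x,B\eta),\qquad q_a=\omega(z_{a-1},u_a),\qquad z_a=z_{a-1}+p_au_a .
\end{align}
The variables $x\in\R^k$, $\eta$ and $p$ are free, and they can be recovered from $\eta$, $p$ and $z_b$. So this relation has half the dimension of its ambient space. For any two solutions,
\begin{align}
\omega(z_b,z_b')=\xi\cdot\eta'-\eta\cdot\xi'+\sum_a(q_ap_a'-p_aq_a').
\end{align}
Hence the relation is Lagrangian. We define $\Lambda_\eps$ as its composition with the direct sum of the elements. This is a network with the same detectors and with port vector $z_b$. The old ports are eliminated variables and are not nodes of the cluster.

The port space of $\Lambda_\eps$ is obtained by adding to Eq.~(\ref{wire}) the equations $(\eta,p)=\hat G(\xi,q)$, where $\hat G\to\hat Y\oplus\diag(s_a)$. For given $x$, this is a square linear system for $(\eta,p)$. In the limit it reads
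\[
\eta=\hat YB^Tx,\qquad p_a=s_a\,\omega(z_{a-1},u_a).
\]
This system is triangular with unit diagonal, and its solution gives Eq.~(\ref{con}). For small $\eps$ the system therefore remains invertible, uniformly for bounded $\hat Y$, and its solution depends continuously on $\hat G$.

\section{The test points}\label{test}
We use a difference argument familiar from the theory of box splines \cite{Box}. Suppose that every hyperplane through the origin misses at least $N$ entries of a list of vectors. We claim that a nonzero polynomial $f$ of degree at most $N$ cannot vanish on all subset sums of the list.

This is clear for constant $f$, since the empty sum is allowed. Otherwise, the directions in which the top homogeneous part of $f$ has zero derivative form a proper subspace, and some entry $u$ lies outside it. The polynomial $f(z+u)-f(z)$ is nonzero and has degree one less than $f$. If $f$ vanished on all subset sums, this difference would vanish on all subset sums of the list with that entry removed. The shorter list satisfies the hypothesis with $N-1$, so the claim follows by induction.

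Choose $\tilde u_1,\dots,\tilde u_{3k-1}\in\R^{2k}$ such that any $2k$ of them are independent and $\omega(e,\tilde u_a)\ne0$ for all $a$. A hyperplane through the origin misses at least $k$ of them. So the list that contains each vector $\omega(e,\tilde u_a)\tilde u_a$ twice satisfies the hypothesis with $N=2k$. Consequently, evaluation at the points
\begin{align}\label{grid}
\sum_a\sigma_a\,\omega(e,\tilde u_a)\,\tilde u_a,\qquad\sigma\in\{0,1,2\}^{3k-1},
\end{align}
is injective on polynomials of degree at most $2k$. This property survives small displacements of the points and invertible affine maps.

Now put $u_a=\sqrt\mu\,\tilde u_a$ in Eq.~(\ref{Ssigma}). As $\mu\to0$, the points $(S_\sigma e-e)/\mu$ tend to the points (\ref{grid}). Any sufficiently small $\mu>0$, fixed before $\eps$ is chosen, thus gives the required vectors.

\end{document}
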